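# A short proof of the cohomological Hasse principle over two-dimensional henselian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hasse principle for $H^r(K,\mathbb Z/n(r-1))$, $r\ge2$, where $K$ is a semi-global field or the fraction field of a two-dimensional henselian local domain. A locally trivial class extends to a regular model. On the closed fibre it is a sum of boundaries of symbols, and these symbols lift to the model. The proof uses no patching, no hypercohomology and no form of Gersten's conjecture beyond discrete valuation rings. It works on every regular model, in equal or mixed characteristic.

## 1. Introduction

Throughout, we use the following notation.

- $A$ is a noetherian henselian local ring.
- $n\ge1$ is an integer invertible in $A$, and $r\ge2$.
- $X$ is a proper $A$-scheme whose reduced closed fibre $Y$ has dimension at most $1$.

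Cohomology is étale, and $\mathbb Z/n(j)=\mu_n^{\otimes j}$. We write $X^{(1)}$ for the set of points of codimension $1$.

**Theorem A.** *Suppose that $A$ is excellent and that $X$ is regular, integral and two-dimensional, with function field $K$. Let $K_v$ denote the completion of $K$ at $v\in X^{(1)}$. Then the map*
$$H^r(K,\mathbb Z/n(r-1))\longrightarrow\prod_{v\in X^{(1)}}H^r(K_v,\mathbb Z/n(r-1))$$
*is injective. A fortiori, the same holds with the product over all discrete valuations of $K$.*

This contains the main theorem of Hu [Hu, Theorem 1.2]. There $A$ is equicharacteristic, $Y$ is a simple normal crossing divisor, and one of the following holds:

- *(semi-global case)* $A$ is a discrete valuation ring and $X$ is flat over $A$;
- *(local case)* $A$ is a two-dimensional normal domain and $X\to\operatorname{Spec}A$ is birational.

### Previous results

The question is due to Colliot-Thélène. The case $r=2$ is essentially in [CTOP]. For $r=3$ and finite residue field the result follows from work of Kato and Saito; see [Hu, §1].

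For all $r$, Harbater, Hartmann and Krashen [HHK, Theorem 3.3.6] proved the complete equicharacteristic semi-global case by field patching. Hu proved both equicharacteristic cases using the hypercohomology of the complex $i^*Rj_*\mathbb Z/n(r-1)$, where $i$ and $j$ are the inclusions of $Y$ and its complement. Both proofs reduce to a Hasse principle over two-dimensional regular local rings, which they deduce from Panin's theorem on Gersten's conjecture [Pa].

Sakagaito [Sa] later derived the required case of Gersten's conjecture from purity, in any characteristic. Together with Hu's argument, this settles mixed characteristic. An argument of Suresh for that case is also announced in a footnote of [Hu]. The simplest proof known to me is Hu's, with [Sa, Propositions 2.3 and 2.4] in place of Panin's theorem.

### What is new

The contribution of this paper is the proof. It makes no reduction to a local Hasse principle. We extend the class to all of $X$ and apply the following statement. Here $\beta(y)$ denotes the pull-back of a class $\beta$ to the residue field $\kappa(y)$.

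**Theorem B.** *Let $\beta\in H^r(X,\mathbb Z/n(r-1))$ satisfy $\beta(y)=0$ for every point $y\in Y$. Then $\beta$ is Zariski-locally zero on $X$.*

Theorem B requires no regularity, flatness or excellence, and $A$ may have any dimension. For $r=2$ it is a variant of Artin's theorem on Brauer groups ([Gr, §3], [CTOP, §1]). I know no reference for it when $r\ge3$.

Section 2 lists the quoted results. Sections 3–5 contain the whole proof. Section 6 compares it with the earlier ones and credits the ideas used.

## 2. Standard facts

Put $\Lambda=\mathbb Z/n(r-1)$. When no coefficients are shown, they are $\Lambda$. All schemes are noetherian, with $n$ invertible on them.

Cohomology commutes with passage to local rings [Mi, III.1.16]. So on a reduced scheme, a class at a generic point extends to a neighbourhood of that point, and a class vanishing at all generic points vanishes on a dense open subset. We also use the following five facts.

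**(F1) Proper base change** [SGA4, XII.5.5]. The restriction $H^q(X,\mathbb Z/n(j))\to H^q(Y,\mathbb Z/n(j))$ is bijective. In particular, a henselian local ring has the same cohomology as its residue field.

**(F2) Supports and excision** [Mi, III.1.25–1.28]. For $Z$ closed in $T$ there is an exact sequence, compatible with pull-back,
$$H^{r-1}(T)\to H^{r-1}(T\setminus Z)\xrightarrow{\ \delta\ }H^r_Z(T)\to H^r(T)\to H^r(T\setminus Z).$$
The group $H^r_Z(T)$ is unchanged if $T$ is replaced by an open neighbourhood of $Z$. If $Z$ is a closed point, it is also unchanged by henselizing at that point.

**(F3) Discrete valuation rings** [Se, §7]. Let $O$ be a discrete valuation ring with residue field $\kappa$ and completed fraction field $\widehat F$. Then the map
$$H^q(\kappa,\mathbb Z/n(j))=H^q(\widehat O,\mathbb Z/n(j))\to H^q(\widehat F,\mathbb Z/n(j))$$
is injective. Hence a class on $\operatorname{Spec}O$ that vanishes over $\widehat F$ vanishes at the closed point. If $O$ is henselian, the class itself is then zero, by (F1).

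**(F4) The Gysin sequence** ([Fu, Theorem 2.1.1]; for residues see [CT, §3.3]). Let $T$ be regular and integral, with function field $K$. Let $D\subset T$ be a regular closed subscheme of pure codimension $1$. There is an exact sequence, compatible with restriction to open subsets,
$$H^r(T)\to H^r(T\setminus D)\xrightarrow{\ \mathrm{res}\ }H^{r-1}(D,\Lambda(-1)).$$
At a generic point $v$ of $D$, the value of $\mathrm{res}(\gamma)$ is, up to sign, the usual residue $\partial_v(\gamma_K)$. The map $\partial_v$ factors through $H^r(K_v)$.

We need (F4) only for $\dim T\le2$. In equal characteristic it follows from purity for smooth pairs [SGA4, XVI, §3] by Popescu's theorem. In general it is due to Gabber.

**(F5) The norm residue theorem** of Rost and Voevodsky [Vo]. For units $g_1,\dots,g_{r-1}$ on a scheme $T$, the *symbol* $(g_1,\dots,g_{r-1})\in H^{r-1}(T)$ is the cup product of their Kummer classes. It is multilinear and depends only on the $g_i$ modulo $n$-th powers. If $L$ is a field, then $H^{r-1}(L)$ is generated by symbols.

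The same follows when $L$ is a finite product of fields. Indeed, a symbol on one factor extends by zero if we take its entries to be $1$ on the other factors. This uses $r-1\ge1$.

## 3. A local equation defines a closed subscheme

**Lemma 1.** *Let $x\in Y$ be a closed point. Let $f\in\mathfrak m_x\subset\mathcal O_{X,x}$ be such that $\mathcal O_{Y,x}/(f)$ is artinian. Then there are arbitrarily small open neighbourhoods $V$ of $x$ in $X$ on which $f$ is defined and has zero scheme*
$$D=\operatorname{Spec}\mathcal O_{X,x}/(f).$$
*The scheme $D$ is henselian local and closed in $X$, and $D\cap Y=\{x\}$.*

*Proof.* Take any neighbourhood $V$ on which $f$ is defined, and let $Z\subset V$ be its zero scheme. By hypothesis, $Z\to\operatorname{Spec}A$ is quasi-finite at $x$. Since $A$ is henselian, $Z=D\sqcup Z'$ with $D=\operatorname{Spec}\mathcal O_{Z,x}$ finite over $A$ [EGA, 18.5.11(c)]. Replace $V$ by $V\setminus Z'$.

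Being local and finite over $A$, the scheme $D$ is henselian and meets $Y$ only at $x$. Being proper over $A$, it is closed in $X$. ∎

## 4. Proof of Theorem B

The class $\beta|_Y$ vanishes at the generic points of $Y$. It therefore vanishes outside a finite set $S$ of closed, non-isolated points. By (F2), it is the image of an element
$$(b_x)\in H^r_S(Y)=\bigoplus_{x\in S}H^r_x(Y).$$
It suffices to lift the image of each $b_x$ in $H^r(Y)$ to a Zariski-locally zero class $\beta_x\in H^r(X)$. Indeed, (F1) then gives $\beta=\sum_x\beta_x$. Fix $x\in S$. We may assume $b_x\ne0$.

**Step 1: write $b_x$ as a boundary of symbols.** Let $B=\mathcal O^h_{Y,x}$, with maximal ideal $\mathfrak m$. This ring is reduced of dimension $1$. Its punctured spectrum is $\operatorname{Spec}L$, where the total ring of fractions $L$ is a finite product of fields. By (F2) and (F1), the sequence
$$H^{r-1}(L)\xrightarrow{\ \delta\ }H^r_x(Y)\longrightarrow H^r(B)=H^r(\kappa(x))$$
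is exact. The second map sends $b_x$ to $\beta(x)=0$, since the other $b_{x'}$ are supported away from $x$. So, by (F5),
$$b_x=\delta c,\qquad c=\sum_i(g_{i,1},\dots,g_{i,r-1}),\qquad g_{ij}\in L^\times .$$
By multilinearity, we may take the $g_{ij}$ to be non-zero-divisors of $B$.

**Step 2: lift the entries.** The ideal $g_{ij}\mathfrak m$ contains a power of $\mathfrak m$, and $\mathcal O_{X,x}$ surjects onto every $B/\mathfrak m^N$. So some $f_{ij}\in\mathcal O_{X,x}$ has image in $g_{ij}(1+\mathfrak m)$. By Hensel's lemma, $1+\mathfrak m$ consists of $n$-th powers. Hence replacing each $g_{ij}$ by the image of $f_{ij}$ does not change $c$.

Put $f=\prod f_{ij}$. It is not a unit, since otherwise $c$ would extend to $B$ and $b_x$ would be zero. Its image in $\mathcal O_{Y,x}\subset B$ is a non-zero-divisor, so Lemma 1 applies. Take $V$ and $D$ as in that lemma, with all $f_{ij}$ defined on $V$. The $f_{ij}$ are units on $V\setminus D$, so we can form
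$$\tilde c=\sum_i(f_{i,1},\dots,f_{i,r-1})\in H^{r-1}(V\setminus D).$$

**Step 3: take the boundary on $X$.** The subscheme $D$ is closed in $X$ and meets $Y$ only at $x$. So (F2) gives a commutative diagram whose vertical maps are pull-backs:
$$\begin{array}{ccccccc}
H^{r-1}(V\setminus D)&\xrightarrow{\ \delta\ }&H^r_D(V)&\cong&H^r_D(X)&\longrightarrow&H^r(X)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H^{r-1}(L)&\xrightarrow{\ \delta\ }&H^r_x(B)&\cong&H^r_x(Y)&\longrightarrow&H^r(Y).
\end{array}$$
Let $\beta_x\in H^r(X)$ be the image of $\tilde c$ along the top row. Since $\tilde c$ pulls back to $c$, the class $\beta_x$ lifts the image of $b_x$. It vanishes on $X\setminus D$ because it is supported on $D$. It vanishes on $V$ because there it is the image of the boundary $\delta\tilde c$. These two open sets cover $X$. ∎

## 5. Proof of Theorem A

Let $\alpha\in H^r(K)$ vanish over $K_v$ for every $v\in X^{(1)}$. In particular, all its residues $\partial_v\alpha$ vanish.

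**Step 1: a regular curve through each point of codimension $2$.** Such a point $x$ is closed, so it lies in $Y$. By prime avoidance, choose $t\in\mathfrak m_x\setminus\mathfrak m_x^2$ outside the primes of the one-dimensional components of $Y$ through $x$. By Lemma 1,
$$D_x=\operatorname{Spec}\mathcal O_{X,x}/(t)$$
is closed in $X$ and is the spectrum of a henselian discrete valuation ring. Its generic point lies in $X^{(1)}$. The $D_x$ are pairwise disjoint, since every nonempty closed subset of $D_x$ contains $x$, and $D_x\cap Y=\{x\}$.

**Step 2: $\alpha$ extends to $X$.** Extend $\alpha$ to $\alpha_0\in H^r(X\setminus C)$ for some reduced closed subscheme $C\ne X$. By excellence, there is a finite set $\Sigma\subset C$ of points of codimension $2$ in $X$ such that $C\setminus\Sigma$ is regular of pure codimension $1$.

The class $\mathrm{res}(\alpha_0)\in H^{r-1}(C\setminus\Sigma,\Lambda(-1))$ vanishes at the generic points. After enlarging $\Sigma$, it is therefore zero. By (F4), $\alpha_0$ extends to a class $\alpha_1\in H^r(X\setminus\Sigma)$.

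Now $E=\bigsqcup_{x\in\Sigma}D_x$ is a regular divisor on $X$ containing $\Sigma$. The residue of $\alpha_1|_{X\setminus E}$ vanishes at the generic point of each $D_x$. Since $D_x$ is henselian, this residue is zero by (F3). By (F4) again, $\alpha_1|_{X\setminus E}$ extends to a class $\beta\in H^r(X)$. Its value at the generic point of $X$ is $\alpha$.

**Step 3: $\beta$ vanishes at every point of $Y$.** For $v\in X^{(1)}$, the class $\beta$ vanishes over $K_v$. So $\beta(v)=0$, by (F3) applied to $\mathcal O_{X,v}$. For $x$ of codimension $2$, this shows that $\beta|_{D_x}$ vanishes at the generic point of $D_x$. So $\beta(x)=0$, by (F3) applied to $D_x$.

Every point of $Y$ has codimension $1$ or $2$ in $X$. By Theorem B, $\beta$ is Zariski-locally zero, and hence $\alpha=0$. ∎

**Remark 2.** The argument also gives Hu's sharper statement [Hu, Theorem 2.5]. Suppose that $Y$ is a divisor with regular components. Suppose that $\alpha$ vanishes over $K_v$ for the generic points $v$ of $Y$, and that only $\partial_v\alpha=0$ is known for the other $v\in X^{(1)}$. Then still $\alpha=0$.

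Indeed, Step 2 uses only the residues. In Step 3 we get $\beta(v)=0$ at the generic points of $Y$ as before. At a closed point $x$, we apply (F3) to the local ring at $x$ of a component of $Y$, in place of $D_x$.

## 6. Comparison and credits

The three deep inputs are proper base change, purity and the norm residue theorem. The Hu–Sakagaito proof uses all three as well. Beyond them, it goes through the following steps.

1. It establishes Gersten exactness for the two-dimensional rings $\mathcal O^h_{X,x}$ ([Pa] or [Sa]).
2. It deduces a Hasse principle for their fraction fields [Hu, Lemma 2.2].
3. It compares the cohomology of henselizations with that of completions.
4. It introduces $i^*Rj_*\Lambda$, identifies its hypercohomology groups, and maps the localization sequence of $X\setminus Y$ to that of this complex.
5. It repeats this construction over each $\mathcal O^h_{X,x}$, matching horizontal and vertical primes with those of $X$ and henselizing again at the vertical ones.
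6. It combines approximation of symbols with a chase in each of the two diagrams.

Here items 2–5 disappear, and so does the normal crossing hypothesis. Item 1 is replaced by two applications of the Gysin sequence on $X$ itself. Item 6 becomes the explicit formula $\beta=\sum\beta_x$. Only the sheaves $\Lambda$ and $\Lambda(-1)$ occur, and the one diagram expresses naturality of pull-back. No result of [HHK], [Hu] or [Sa] is used.

Several ideas are borrowed.

- Removing a regular curve through a point and testing the residue at its generic point is the device used for local rings in [Sa, Proposition 2.4]. Lemma 1 makes these curves closed and disjoint in $X$, so the device works globally.
- Approximating the entries of symbols modulo $n$-th powers is the idea of [Hu, Lemma 2.1]. The norm residue theorem was already applied to this problem in [HHK].
- Section 4 is modelled on the classical lifting of divisors from a one-dimensional closed fibre [EGA, 21.9.11–12], which underlies Artin's theorem. Related liftings of zero-cycles, also with Milnor $K$-theory coefficients, appear in [KEW] and [Lü].
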